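\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Banana trees in graphs with large chromatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ``banana tree'' is made from a tree by replacing each edge with one or more internally disjoint paths.
Scott and Seymour proved that graphs of bounded clique number with no induced subdivision of a given banana tree
have bounded chromatic number. Half of their proof is a separate long theorem of Chudnovsky, Scott and Seymour
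about controlled classes. We give a short, self-contained proof of the whole result, in which one routing lemma
and one induction serve for both halves.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite, with no loops or parallel edges; multigraphs may have parallel edges.
We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$.
A {\em subdivision} of a multigraph is a graph that results from replacing its edges with internally disjoint paths
of positive length, and $G$ is {\em $J$-subdivision-free} if it contains no subdivision of $J$ as an induced subgraph.

For which $J$ is the chromatic number of $J$-subdivision-free graphs bounded in terms of their clique number?
Scott~\cite{scott} showed that this holds for trees, and Chudnovsky, Scott and Seymour~\cite{longholes} showed it for cycles.
It fails for some graphs, by a construction of Pawlik et al.~\cite{pawlik}.
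Our subject is the following theorem of Scott and Seymour, which contains both positive results.
In their terminology, it says that $H$ is pervasive in the class of all graphs.

\begin{thm}\label{main}
{\rm \cite{banana}} Let $H$ be a tree with parallel edges added, let $J$ be a subdivision of $H$, and let $\kappa\ge 0$.
Then the $J$-subdivision-free graphs with clique number at most $\kappa$ have bounded chromatic number.
\end{thm}

The original proof has two halves. A hereditary class is {\em controlled} if, for some $\rho$, the chromatic number of its members
is bounded by a function of the largest chromatic number of a ball of radius $\rho$.
The first half, which takes sections 3--11 of~\cite{strings}, proves \ref{main} for controlled classes (and for a wider family of graphs $J$).
It reduces the radius to two, and then finds ``trees of lamps''. The second half, in sections 2--6 of~\cite{banana}, deals with graphs
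whose balls have small chromatic number. It builds ``pineapple trees'', prunes them, and applies a Ramsey theorem for trees.

There is now another route. Walczak~\cite{walczak} has presented a proof, which he attributes to ChatGPT, that
the $J$-subdivision-free graphs form a controlled class for every graph $J$. This can replace the second half.
It is much stronger than what is needed for \ref{main}, however, and it must still be combined with~\cite{strings},
or with the theorem of Abrishami et al.~\cite{burling} on Burling graphs, which also builds on~\cite{strings}.

Here we prove \ref{main} using none of these results. We need only Ramsey's theorem, and an ultrafilter
that spares us from tracking constants (so we do not obtain an explicit bound). There are two simplifications.
\begin{itemize}
\item One routing lemma, \ref{routes}, does the work of four earlier arguments: the exclusion of independent multicovers~\cite{longholes,strings},
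the reduction of the radius~\cite{strings}, and the routing between distant subgraphs and the exclusion of barren pineapple trees~\cite{banana}.
\item One induction, \ref{induction}, builds the banana tree in both halves. In each half it remains only to glue two
rooted graphs, and to add one banana at the root. Lamps, pineapple trees and the Ramsey theorem for trees all disappear.
\end{itemize}

Several ideas are borrowed. The division according to the chromatic number of balls goes back to~\cite{scott}.
The extremal choice of clique size in section 7 and the second assertion of \ref{chain} come from the ``cables'' of~\cite{longholes},
and the banana in section 5 extends the construction of a long hole given there. The proof of \ref{distant}, and the use of
breadth-first levels to supply the paths of a banana in section 6, are adapted from~\cite{banana}.
Our chains are a common form of the type 2 cables of~\cite{longholes} and the fruitful pineapple trees of~\cite{banana} whose shape is a path.
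Finally, \ref{split} is a version of ordering vertices by their earliest neighbour, as in the gradings of~\cite{longodd};
essentially the same observation appears in~\cite{walczak}, where it is also applied to several orderings in succession.

\section{Large and small sets}

We write $\chi(Z)$ for $\chi(G[Z])$, and call a nonempty set $Z$ {\em connected} if $G[Z]$ is connected.
Two sets are {\em anticomplete} if they are disjoint and no edge joins them, and a vertex is {\em complete} to a set
if it is adjacent to all its members. Let $\Gamma(Z)$ be the set of vertices with a neighbour in $Z$, and let $N^r[Z]$ be the set of vertices
at distance at most $r$ from $Z$. When $|Z|=1$ the latter is an {\em $r$-ball}. Distances are measured in $G$ unless we say otherwise.

First we make $J$ regular in shape. Fix $k\ge \max(3,|E(J)|)$. For rooted graphs $S,T$, let $S\vee T$ be formed from their disjoint union by
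identifying the roots. Let $T^+$ be formed from $T$ by adding a new root, joined to the old root by $k$ new internally disjoint paths of length $k$.
Let $T_0$ have one vertex, and let
$$T_{d+1}=T_d^+\vee\cdots\vee T_d^+\qquad(k\text{ terms}).$$
Every subdivision of $T_k$ contains a subdivision of $J$ as an induced subgraph, so we may assume that $J=T_k$.

Suppose from now on that \ref{main} fails for $J$, and take $\kappa$ minimum for which it fails. For each $n\ge1$ choose a
$J$-subdivision-free graph $G_n$ with $\omega(G_n)\le\kappa$ and $\chi(G_n)\ge n$. By the minimality of $\kappa$, the $1$-balls
of these graphs have bounded chromatic number.

Fix a nonprincipal ultrafilter on the positive integers. A statement holds for {\em almost all} $n$ if the set of $n$ for which it holds is in the
ultrafilter. If finitely many statements each hold for almost all $n$, then so does their conjunction; and
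if their disjunction holds for almost all $n$, then so does one of them.

We treat the sequence $(G_n)$ as one graph $G$. A {\em vertex} of $G$ is a sequence of vertices $v_n\in V(G_n)$, and a {\em set} is a sequence of
sets $Z_n\subseteq V(G_n)$. Constructions are carried out in each $G_n$ separately, and a graph-theoretic statement about finitely many vertices and sets means that
the statement holds for almost all $n$. A {\em constant} is an integer independent of $n$.
A set $Z$ is {\em small} if $\chi(Z)\le c$ for some constant $c$. Otherwise it is {\em large}, and then $\chi(Z)>c$ for every constant $c$.
We use the following facts freely.
\begin{itemize}
\item The union of a constant number of small sets is small.
\item If all $r$-balls are small, then one constant bounds the chromatic number of all of them: consider the
worst ball in each $G_n$. The same argument applies to the shadows defined in section 5.
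\item $V(G)$ is large, all $1$-balls are small, $\omega(G)\le\kappa$, and $G$ is $J$-subdivision-free.
We use nothing else about $G$, so we may replace $G$ with $G[Z]$ for any large $Z$.
\end{itemize}

In the next lemma, the size of the family may depend on $n$, and $A,B$ need not be disjoint.

\begin{thm}\label{split}
Let $A,B$ be large, and let $\tau$ be a constant. Suppose that a family of sets, each with chromatic number at most $\tau$, has union including $A\cup B$.
Then some subfamily has a union $U$ such that either $A\cap U$ and $B\setminus U$ are large, or $A\setminus U$ and $B\cap U$ are large.
\end{thm}
\Proof
In $G_n$, let $c_n=\min(\chi(A),\chi(B))/2$. Starting from $U=\emptyset$, add members of the family to $U$ one at a time, until
one of $A\cap U,B\cap U$ has chromatic number at least $c_n$. By symmetry we may assume that $A\cap U$ does, for almost all $n$.
Then $\chi(B\cap U)\le c_n+\tau$, and so $\chi(B\setminus U)\ge c_n-\tau$. This proves \ref{split}.~\bbox

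\section{A routing lemma}

Let $r\ge1$ be a constant, and let $H_1,\ldots,H_m$ be pairwise anticomplete connected sets. Among the vertices outside their union,
let $R$ consist of those with no neighbour in any $H_j$, and let $Q_i$ consist of those with a neighbour in $H_i$ and in no other $H_j$.
A {\em route} from $v\in R$ to $q\in Q_i$ is a path between them of length at most $r$, with all vertices except $q$ in $R$.
If there is one, we say that $q$ {\em reaches} $v$; and a set reaches $v$ if one of its members does.

\begin{thm}\label{routes}
Let $r\ge 1$, and suppose that all $r$-balls are small. Then there is a constant $m$ such that, for all $H_1,\ldots,H_m$ as above,
the set of vertices reached by every one of $Q_1,\ldots,Q_m$ is small.
\end{thm}
\Proof
Let $\tau>\kappa$ bound the chromatic number of the $r$-balls. Put $s=|E(J)|$, $t=r\tau^rs^r$ and $p=2^t|V(J)|$.
By Ramsey's theorem there exists $\ell$ such that every $4$-colouring of the $4$-subsets of an $\ell$-set has a homogeneous set of size $p+t$.
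Let $m=2^\ell\ell$, and suppose that the set $C$ in question is large.

\claim{1}{After renumbering $H_1,\ldots,H_m$, there are vertices $v_a\in R$ and $q_{ai}\in Q_i$, and shortest routes $P_{ai}$ from $v_a$ to $q_{ai}$,
for $1\le a,i\le\ell$, with the following property. If $a\ne b$ then for all $i,j$ the paths $P_{ai},P_{bj}$ are disjoint, and the only possible edge between them is $q_{ai}q_{bj}$.}
We choose $v_1,\ldots,v_\ell$ in turn. We maintain a set $I$ of indices, a large set $D$, and subsets $Q_i'\subseteq Q_i$ for $i\in I$,
each of which reaches every vertex of $D$. Initially $I=\{1,\ldots,m\}$, $D=C$ and $Q_i'=Q_i$.

To choose $v_a$, start with $A=B=D$. The vertices reached by any one vertex lie in an $r$-ball. So for each $i\in I$ in turn, we may apply \ref{split} to
the sets reached by the members of $Q_i'$, and replace $A,B$ with the two large subsets that it provides.
Afterwards each $Q_i'$ has a subset $Q_i''$ that reaches all of one of $A,B$ and none of the other. By symmetry, we may assume that $Q_i''$ reaches all of $A$
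for at least half of the indices $i\in I$. Choose $v_a\in B$, and for each $i\in I$ choose $q_{ai}\in Q_i'$ reaching $v_a$, and a shortest route $P_{ai}$ between them.
Now keep only the indices for which $Q_i''$ reaches all of $A$; replace $Q_i'$ with $Q_i''$; and replace $D$ with the set of vertices of $A$ at distance more than $r$ from all the routes just chosen.
This set is large, since we have removed a constant number of $r$-balls from $A$.

At least $\ell$ indices survive all the rounds, and we may assume that $1,\ldots,\ell$ do. Let $a<b$. Each vertex of $P_{bj}$ other than $q_{bj}$ is within distance $r-1$ of $v_b$,
and so has distance at least two from $P_{ai}$. Moreover $q_{bj}$ is not in $R$ and does not reach $v_a$; so it is not on $P_{ai}$, and has no neighbour there except possibly $q_{ai}$.
This proves (1).

\claim{2}{There are $p$ values of $a$ (``rows'') and $t$ values of $i$ (``columns'') such that $q_{ai},q_{bj}$ are nonadjacent whenever $a,b$ are distinct rows
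and $i,j$ are distinct columns.}
Colour each quadruple $a<b<i<j$ according to which of $q_{ai}q_{bj}$ and $q_{aj}q_{bi}$ are edges. Take a homogeneous set of size $p+t$, and let its first $p$ members be the rows and
the others the columns. If either edge is present in the common colour, then a diagonal or an antidiagonal of the array $(q_{ai})$ is a clique of size $t>\kappa$,
which is impossible. This proves (2).

\claim{3}{For each row $a$, the vertices of the paths $P_{ai}$, where $i$ ranges over the columns, include an induced subdivision of $K_{1,s}$
whose leaves are among the vertices $q_{ai}$ and whose other vertices are in $R$.}
Colour the $r$-ball about $v_a$ properly with $\tau$ colours. By the choice of $t$, we can select $s^r$ of these paths with the same length $d$ and the same sequence of colours.
For $0\le j\le d$, let $L_j$ be the set of vertices that lie $j$ steps from $v_a$ along a selected path. Each $L_j$ is stable. Since the routes are shortest, the sets $L_j$ are disjoint, and
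edges run only between consecutive ones. Also $|L_0|=1$ and $|L_d|=s^r\ge s^d$.

For $j=d-1,\ldots,1$ in turn, replace $L_j$ with a minimal subset such that $L_{j+1}\subseteq\Gamma(L_j)$. Then each vertex of $L_j$ has a {\em private} neighbour in $L_{j+1}$,
that is, one with no other neighbour in $L_j$. For some $j<d$ we have $|L_{j+1}|\ge s|L_j|$, and so some vertex of $L_j$ has $s$ neighbours in $L_{j+1}$.
Following private neighbours from these $s$ vertices to $L_d$ gives the subdivided star. This proves (3).

\medskip
By the choice of $p$, there are $|V(J)|$ rows whose stars use the same $s$ columns. Identify these rows with the vertices of $J$, and these columns with its edges.
For each edge $i=ab$ of $J$, take the legs of the stars that end at $q_{ai}$ and $q_{bi}$, and an induced path between these two vertices with interior (possibly empty) in $H_i$.
By (1), (2) and the definitions of $R$ and $Q_i$, the union of all these paths is an induced subdivision of $J$, a contradiction. This proves \ref{routes}.~\bbox

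\section{Covers}

A {\em cover} is a triple $K=(\cH,N,C)$, where $\cH$ is a nonempty list of a constant number of connected sets, called {\em hubs}, and
\begin{itemize}
\item the hubs and the sets $N,C$ are pairwise disjoint;
\item every vertex of $N$ has a neighbour in every hub; and
\item the {\em base} $C$ is a large subset of $\Gamma(N)$, anticomplete to every hub.
\end{itemize}
It {\em lies in} $Z$ if all these sets are subsets of $Z$. A {\em subcover} of $K$ is a cover $(\cH,N',C')$ with $N'\subseteq N$ and $C'\subseteq C$.
A cover $(\cH',N',C')$ {\em follows} $K$ if it lies in $C$, and every vertex of $N$ with a neighbour in $C'$ has a neighbour in every hub of $\cH'$.

In a {\em family} of covers, all members are to have the same number of hubs. A family is {\em closed} if it contains all subcovers of its members, and
{\em dense in $Z$} if every large subset of $Z$ has a member lying in it.

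\begin{thm}\label{follow}
Let $\cF$ be a closed family, dense in a large set $Z$. Then there exists $K\in\cF$ such that the members of $\cF$ following $K$ are dense in the base of $K$.
\end{thm}
\Proof
Suppose not. For $j=0,1,2,\ldots$ we construct a large set $C\subseteq Z$ and covers $K_i=(\cH_i,N_i,C)\in\cF$ for $1\le i\le j$, such that whenever $i<i'$,
\begin{itemize}
\item the hubs of $K_i$ are anticomplete to $N_{i'}$ and to the hubs of $K_{i'}$; and
\item some hub of $K_{i'}$ is anticomplete to $N_i$.
\end{itemize}
For $j=0$ take $C=Z$. Given $K_1,\ldots,K_j$, apply our supposition to each in turn, shrinking $C$ to a large subset each time, so that no member of $\cF$ follows any of them.
Choose $(\cH,N,D)\in\cF$ lying in $C$. For each $i$, consider the vertices $v\in D$ such that every neighbour of $v$ in $N_i$ has a neighbour in every hub of $\cH$.
They form a small set, since otherwise they would form the base of a subcover following $K_i$. Delete these $j$ small sets from $D$.

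Now for each $v\in D$ and each $i$, some hub of $\cH$ is anticomplete to some neighbour of $v$ in $N_i$. By passing to a large subset of $D$, we may assume that this hub depends
only on $i$. Delete from $N_i$ the vertices with a neighbour in this hub, replace $C$ with $D$, and put $K_{j+1}=(\cH,N,D)$. This completes the construction.

Let $m$ be as in \ref{routes} with $r=1$. Colour each pair $i<i'$ with the position in the list $\cH_{i'}$ of a hub anticomplete to $N_i$.
For a sufficiently large constant $j$, Ramsey's theorem gives $m$ indices all of whose pairs have the same colour. For each of them let $H_i$ be the hub of $K_i$ in that position.
These hubs are pairwise anticomplete, and in the notation of \ref{routes} we have $C\subseteq R$ and $N_i\subseteq Q_i$.
So each $Q_i$ reaches all of the large set $C$, a contradiction. This proves \ref{follow}.~\bbox

A {\em chain} is a sequence of covers $K_i=(\cH_i,N_i,C_i)$ $(0\le i\le \ell)$ in which $K_j$ follows $K_i$ whenever $i<j$.

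\begin{thm}\label{chain}
Let $\cF$ be a closed family, dense in some large set, and let $\ell,c\ge0$ be constants. Then $\cF$ contains a chain $K_0,\ldots,K_\ell$.
If all hubs are single vertices, we may arrange in addition that $\chi(\Gamma(P))>c$ whenever $0\le i\le \ell$ and $P$ is the set of neighbours in $N_i$ of a vertex of $C_i$.
\end{thm}
\Proof
Choose $K_0$ by \ref{follow}. If hubs are single vertices, let $E$ be the set of vertices of $C_0$ that violate the additional condition for $i=0$.
Suppose that $E$ is large. Then some cover $(\cH,N,C)$ following $K_0$ lies in $E$. Its first hub is a vertex of $E$ complete to $N_0\cap\Gamma(C)$, and so for this vertex $\Gamma(P)$
includes the large set $C$, a contradiction. Thus $E$ is small, and we delete it from $C_0$.

In either case, the members of $\cF$ that follow $K_0$ form a closed family, dense in $C_0$. By induction on $\ell$ this family contains a suitable chain $K_1,\ldots,K_\ell$.
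This proves \ref{chain}.~\bbox

In each of the next two sections we will define what it means for a cover to ``carry'' a rooted graph $T$.
With either definition, a cover is {\em $T$-good} if all its subcovers carry $T$. Here is the induction common to both.

\begin{thm}\label{induction}
Let $\cC$ be a closed family, dense in $V(G)$, and let $\ell$ be a constant. Suppose that for all rooted graphs $S,T$:
\begin{itemize}
\item[{\rm (A)}] every member of $\cC$ carries $T_0$, and carries whatever any of its subcovers carries;
\item[{\rm (B)}] every member of $\cC$ that is both $S$-good and $T$-good carries $S\vee T$; and
\item[{\rm (C)}] if $K_0,\ldots,K_\ell$ is a chain of $T$-good members of $\cC$, then $K_0$ carries $T^+$.
\end{itemize}
Then some member of $\cC$ carries $J$.
\end{thm}
\Proof
We show by induction on $d$ that the $T_d$-good members are dense in $V(G)$; the case $d=k$ gives the result. For $d=0$ this holds by (A). Assume it for $d$, and let $Z$ be large.

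Let $\cF$ be the family of $T_d$-good members that do not carry $T_d^+$. It is closed, by (A). If no $T_d^+$-good member lies in $Z$, then every $T_d$-good member lying in $Z$ has a subcover in $\cF$,
and so $\cF$ is dense in $Z$. But then \ref{chain} gives a chain that contradicts (C). Hence some $T_d^+$-good member lies in $Z$.
By repeated application of (B) to its subcovers, it is $T_{d+1}$-good. This proves \ref{induction}.~\bbox

\section{Large shadows}

The {\em shadow} of a nonempty clique $X$ is $\Gamma(P)$, where $P$ is the set of vertices complete to $X$. An {\em $h$-clique} is a clique of size $h$.

\begin{thm}\label{shadows}
Let $h\ge1$, and suppose that for every large $Z$, some $h$-clique of $G[Z]$ has a large shadow in $G[Z]$. Then some $(h+1)$-clique of $G$ has a large shadow.
\end{thm}
\Proof
Suppose not, and let $\tau$ be a constant bounding the chromatic number of the shadows of $(h+1)$-cliques.
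Let $\cC$ be the family of covers in which $N$ is stable and the hubs are the single vertices of an $h$-clique $X$. We write such a cover as $(X,N,C)$,
and call its first hub its {\em apex}.

The family is closed. To see that it is dense in $V(G)$, let $Z$ be large, and take an $h$-clique $X$ with a large shadow in $G[Z]$.
The set of vertices of $Z$ complete to $X$ is small, and so is the union of a constant number of stable sets. For one of them, say $N$, the set $Z\cap\Gamma(N)$ is large;
and removing $N^1[X]$ from this set leaves a suitable base.

Say that $(X,N,C)$, with apex $y$, {\em carries} $T$ if $G[\{y\}\cup N\cup C]$ contains an induced copy of $T$ rooted at $y$. No cover carries $J$, and (A) is clear.
To contradict \ref{induction} it remains to check (B) and (C).

\claim{1}{Condition (B) holds.}
Let $(X,N,C)$ be $S$-good and $T$-good, with apex $y$. Apply \ref{split}, with $A=B=C$, to the neighbourhoods of the vertices of $N$. We obtain $N'\subseteq N$ such that
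$C\cap\Gamma(N')$ and $C\setminus\Gamma(N')$ are both large. The subcover $(X,N\setminus N',C\setminus\Gamma(N'))$ gives a copy of $S$; let $F$ be its set of vertices other than $y$.
Since $|F|$ is constant, the set $C'=(C\cap\Gamma(N'))\setminus\Gamma(F)$ is large, and so the subcover $(X,N',C')$ gives a copy of $T$.
As $N$ is stable, $F$ is anticomplete to $N'\cup C'$, and the two copies together form an induced copy of $S\vee T$. This proves (1).

\medskip
For (C), let $\ell=k(k-2)+1$, and let $K_i=(X_i,N_i,C_i)$ $(0\le i\le\ell)$ be a chain of $T$-good covers, where $K_i$ has apex $y_i$.
The proof of \ref{induction} applies (C) only to a chain supplied by \ref{chain}, so we may assume that the additional condition of \ref{chain} holds, with $c=\ell\tau$.

Divide $\{1,\ldots,\ell-1\}$ into $k$ intervals of size $k-2$. For each interval $\{b,\ldots,e\}$ we will find a path
$$y_0,\ z_b,\ w_b,\ w_{b+1},\ \ldots,\ w_e,\ y_\ell$$
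of length $k$, with $z_b\in N_0$ and $w_i\in N_i$. Put $w_\ell=y_\ell$. We choose $w_{\ell-1},\ldots,w_1$ in this order, and then the vertices $z_b$.
Each has a set $P$ of candidates, and a {\em target} $p$, the index of the next vertex on its path:
\begin{itemize}
\item for $w_e$, the target is $\ell$ and $P=N_e\cap\Gamma(C_\ell)$;
\item for $w_i$ with $b\le i<e$, the target is $i+1$ and $P$ is the set of neighbours of $w_{i+1}$ in $N_i$; and
\item for $z_b$, the target is $b$ and $P$ is the set of neighbours of $w_b$ in $N_0$.
\end{itemize}
In the first case $C_\ell\subseteq \Gamma(P)$, and in the other two the additional condition applies. So always $\chi(\Gamma(P))>\ell\tau$, and
$\Gamma(P)$ is not included in the union of the shadows of $\ell$ or fewer $(h+1)$-cliques. Hence, when choosing a vertex of $N_i$, we can and do take a candidate that is
complete to none of the cliques $X_j\cup\{w_j\}$ with $i<j<\ell$.

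\claim{2}{Let $u\in N_i$ be a chosen vertex, with target $p$. Then $w_p$ is its only neighbour among $w_{i+1},\ldots,w_\ell$.
If $p=\ell$ then $u$ is complete to $X_\ell$, and otherwise $u$ has no neighbour in $N_\ell\cup C_\ell$.}
Let $i<j<p$. Then $u$ has a neighbour in $N_p\cup C_p\subseteq C_j$. Since $K_j$ follows $K_i$, the vertex $u$ is complete to $X_j$, and hence is not adjacent to $w_j$.
If $p=\ell$, then $u$ has a neighbour in $C_\ell$, and so is complete to $X_\ell$. If $p<\ell$, then $u$ is adjacent to $w_p$, and hence is not complete to $X_p$.
Since $K_p$ follows $K_i$, it has no neighbour in $C_p$; and $K_{p+1},\ldots,K_\ell$ all lie in $C_p$. This proves (2).

\medskip
By (2) the vertices $z_b$ are distinct. Since $N_0$ is stable and $y_0$ has no neighbour in $C_0$, (2) also shows that the union $F$ of the $k$ paths is an induced subgraph.
Let $E$ be the set of the $k$ vertices with target $\ell$. Let $N'=N_\ell\setminus\Gamma(E)$, and obtain $C'$ from $C_\ell$ by removing $\Gamma(E)$ and the shadows of the
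$(h+1)$-cliques $X_\ell\cup\{w\}$ for $w\in E$. Then $C'$ is large, and all neighbours in $N_\ell$ of its vertices belong to $N'$.
So $(X_\ell,N',C')$ is a subcover of $K_\ell$, and gives a copy of $T$ rooted at $y_\ell$.
By (2), $N'\cup C'$ is anticomplete to $V(F)\setminus\{y_\ell\}$. Thus this copy and $F$ together form an induced copy of $T^+$, rooted at $y_0$ and contained in $\{y_0\}\cup N_0\cup C_0$.
Hence (C) holds. This proves \ref{shadows}.~\bbox

\section{Small balls}

Now we consider what happens when all $2$-balls are small. We begin with two consequences of the routing lemma.

\begin{thm}\label{spheres}
Let $r\ge2$, and suppose that all $r$-balls are small. Then every large set $Z$ has a large subset $Z'$ such that for every connected $M\subseteq Z'$,
the set of vertices of $Z'$ at distance exactly $r+1$ from $M$ is small.
\end{thm}
\Proof
Suppose not, and let $m$ be as in \ref{routes}. Starting with $Z_0=Z$, for $i=1,\ldots,m$ choose a connected set $H_i\subseteq Z_{i-1}$ and a large set $Z_i\subseteq Z_{i-1}$
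whose vertices all have distance exactly $r+1$ from $H_i$. The sets $H_i$ are pairwise at distance $r+1\ge3$, so no vertex has neighbours in two of them.
Each $v\in Z_m$ has distance $r+1$ from all of them. Therefore a shortest path from $v$ to $H_i$, with its last vertex deleted, is a route from $v$ to a vertex of $Q_i$.
Since $Z_m$ is large, this contradicts \ref{routes}, and so proves \ref{spheres}.~\bbox

\begin{thm}\label{distant}
If all $(k+2)$-balls are small, then every large set $Z$ has two large subsets at distance at least $k+2$ from each other.
\end{thm}
\Proof
Apply \ref{spheres} for $r=2,\ldots,k+2$ in turn, and then take a component with maximum chromatic number. In this way we may assume that $Z$ is connected, and that
$Z\cap(N^{k+3}[M]\setminus N^2[M])$ is small for every connected $M\subseteq Z$. Let $\tau$ bound the chromatic number of the $2$-balls.
Grow a connected set $M\subseteq Z$, one vertex at a time, until $A=Z\cap N^2[M]$ satisfies $\chi(A)\ge\chi(Z)/2$.
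Then $\chi(A)\le\chi(Z)/2+\tau$, so both $A$ and $Z\setminus A$ are large. Consequently $B=Z\setminus N^{k+3}[M]$ is large, and its distance from $A$ is at least $k+2$.
This proves \ref{distant}.~\bbox

\begin{thm}\label{balls}
Some $2$-ball of $G$ is large.
\end{thm}
\Proof
Suppose not. If $r\ge2$ and all $r$-balls are small, then \ref{spheres}, with $|M|=1$, gives a large set $Z'$ such that all $(r+1)$-balls of $G[Z']$ are small.
So after replacing $G$ with such a subgraph $k$ times, we may assume that all $(k+2)$-balls are small.

Let $\cC$ be the closed family of all covers $(Y,N,C)$ with one hub $Y$. It is dense in $V(G)$. Indeed, given a large set $Z$, take a component of $G[Z]$ with maximum chromatic number, and
let $L_0,L_1,\ldots$ be its breadth-first levels from some vertex. Some level $L_j$ has chromatic number at least $\chi(Z)/2$. Here $j$ may depend on $n$, but $j\ge2$ since $1$-balls are small.
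Then $(L_0\cup\cdots\cup L_{j-2},L_{j-1},L_j)$ is a cover lying in $Z$.

This time, say that $(Y,N,C)$ {\em carries} $T$ if there are a subcover $(Y,N',C')$ and a set $W\subseteq C$ anticomplete to $C'$, such that for every $x\in N'$,
the graph $G[W\cup\{x\}]$ contains an induced subdivision of $T$ rooted at $x$. No cover carries $J$, so again it suffices to check the conditions of \ref{induction}.

Condition (A) is clear, taking $W=\emptyset$ for $T_0$. For (B), take $W_1$ and $(Y,N',C')$ witnessing that the cover carries $S$; and then take $W_2$ and $(Y,N'',C'')$
witnessing that $(Y,N',C')$ carries $T$. The sets $W_1,W_2,C''$ are pairwise anticomplete, so $W_1\cup W_2$ and $(Y,N'',C'')$ are witnesses for $S\vee T$.

For (C), let $\ell=k+1$, and let $K_i=(Y_i,N_i,C_i)$ $(0\le i\le \ell)$ be a chain of $T$-good covers. By \ref{distant} there are large sets $A,B\subseteq C_\ell$ at distance at least $k+2$.
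The subcover $(Y_1,N_1\cap\Gamma(A),A)$ of $K_1$ carries $T$. So there exists $x'\in N_1\cap\Gamma(A)$ that is the root of an induced subdivision $F$ of $T$ in $G[A\cup\{x'\}]$. Put
$$N'=N_0\cap\Gamma(B),\qquad W=A\cup\{x'\}\cup Y_2\cup\cdots\cup Y_{k+1}.$$
Then $(Y_0,N',B)$ is a subcover of $K_0$, and $W$ is a subset of $C_0$ anticomplete to $B$.

Let $x\in N'$. It has no neighbour in $A$, and its distance from $x'$ is at least $k$. For $2\le j\le k+1$, both $x$ and $x'$ have neighbours in $C_j$, and hence in $Y_j$,
since $K_j$ follows $K_0$ and $K_1$. So there is an induced path between $x$ and $x'$ with interior in $Y_j$, and it has length at least $k$.
The sets $A,Y_2,\ldots,Y_{k+1}$ are pairwise anticomplete. Therefore these $k$ paths and $F$ form an induced subdivision of $T^+$ in $G[W\cup\{x\}]$, rooted at $x$.
Thus $K_0$ carries $T^+$, and (C) holds. This proves \ref{balls}.~\bbox

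\section{Banana trees}

It remains to put the two halves together.

\medskip
\noindent{\bf Proof of \ref{main}.}\ \
Suppose that the theorem is false, and let $G$ be as in section 2. For every large $Z$, \ref{balls} applied to $G[Z]$ gives a large $2$-ball of $G[Z]$.
Since $1$-balls are small, its centre is a $1$-clique with a large shadow in $G[Z]$.
Let $h(Z)$ be the largest $h$ such that some $h$-clique of $G[Z]$ has a large shadow in $G[Z]$; thus $1\le h(Z)\le\kappa$.

Choose a large set $Z$ with $h=h(Z)$ minimum. Shadows can only shrink in an induced subgraph, so $h(Z')=h$ for every large $Z'\subseteq Z$.
By \ref{shadows} applied to $G[Z]$, some $(h+1)$-clique of $G[Z]$ has a large shadow in $G[Z]$, contrary to the definition of $h(Z)$. This proves \ref{main}.~\bbox

The theorem of~\cite{banana} that these multigraphs are ``widespread'' is an immediate consequence, since a bound on the chromatic number of $1$-balls is also a bound on the clique number.
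We have not treated the further examples of widespread multigraphs in the last three sections of~\cite{banana}; they are now special cases of~\cite{walczak}.

\end{document}
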